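# Instantons on the Atiyah–Hitchin Manifold: Bow Construction and Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify unitary instantons on the Atiyah–Hitchin manifold that have generic holonomy and the standard abelian form at infinity. They correspond bijectively to solutions of Nahm's equations on an interval, with spin-½ poles at both ends and bow matching conditions at finitely many interior points. The instanton number and the magnetic charges are unrestricted. We construct the transforms in both directions and prove that they are mutually inverse.

## 1. Introduction

### 1.1 Perspective

The ADHM construction [ADHM] identifies instantons on $\mathbb R^4$ with solutions of a matrix equation. Nahm's transform [Nah, Hi, Nak] identifies monopoles with solutions of an ordinary differential equation. Kronheimer and Nakajima [KN] extended the first construction to all ALE spaces. For ALF spaces, Cherkis [Ch] introduced bows, which combine the two kinds of data.

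ALF gravitational instantons form a cyclic family and a dihedral family. For the cyclic family, the multi-Taub-NUT spaces, the theory is due to Cherkis, Larraín-Hubach and Stern. They determined the asymptotic form of instantons [CLS1], analyzed the *Up transform* from bow data to instantons [CLS2], and inverted it by a *Down transform* [CLS3]. We know of no completeness theorem on any dihedral ALF space. Here we prove one for the first member of that family, the Atiyah–Hitchin manifold $X$ [AH]. Particular instantons on $X$ were studied earlier, notably the index bundle of Manton and Schroers [MS].

Our starting point is the idea of [Ch, CLS2]. The base manifold is itself the moduli space of a *small* solution. Twisting a large solution by the small one gives a family of Dirac operators, and its kernel bundle is the instanton. A bound on the Green's function then localizes the kernel and yields the asymptotics.

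On $X$ the small solution has poles. We give the large solution the same poles with multiplicity, a boundary condition of the kind considered in [GW]. The tensor product then contains a singlet, on which the Dirac operator has a natural boundary condition.

Several other ingredients have known origins. Section 3 is a hyperkähler form of the reciprocity of Corrigan and Goddard [CG]; compare [BBH]. The use of a Dirac monopole to identify residues goes back to [Nak]. We obtain the matching conditions from a Liouville theorem, without expanding harmonic spinors.

### 1.2 Main Results

The end of $X$ is doubly covered by a circle bundle over the exterior of a ball in $\mathbb R^3$, and the deck transformation reverses the circle. The limiting holonomy of an instanton is therefore conjugate to its inverse. We treat the generic case, in which its eigenvalues are simple and equal to $e^{\pm i\pi\lambda}$, with $\lambda$ in a finite set $\Lambda\subset(0,1)$.

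An *instanton of type* $(\Lambda,m)$ is an anti-self-dual connection that differs by $O(r^{-2})$ from the abelian model with this holonomy and with magnetic charges $m_\lambda\in\mathbb Z$ (Definition 5). Regular bow solutions are defined in Section 2.1.

**Theorem 1.** *The Up transform of a regular bow solution with $\lambda$-points $\Lambda$ and rank jumps $m_\lambda$ is an instanton of type $(\Lambda,m)$. It has rank $2|\Lambda|$ and finite action.*

**Theorem 2.** *The Up transform is a bijection from the equivalence classes of such solutions onto the gauge equivalence classes of instantons of type $(\Lambda,m)$.*

The asymptotic form is part of our definition of an instanton. On multi-Taub-NUT spaces it follows from finite action and generic holonomy [CLS1]. We do not prove that implication on $X$.

### Outline

Section 2 introduces bow solutions and the tautological bundle of $X$. Section 3 contains the algebra common to both transforms. Section 4 proves Theorem 1, Section 5 constructs the Down transform, and Section 6 proves Theorem 2. The letters $c,C$ denote positive constants.

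## 2. Bow Solutions and the Small Solution

### 2.1 Bow Solutions

Let $\sigma_b$ be Pauli matrices with $\sigma_1\sigma_2=i\sigma_3$, acting on $S=\mathbb C^2$. A *Nahm solution* on an open interval is a Hermitian bundle $V$ with a unitary connection $\nabla_s$ and Hermitian endomorphisms $T_b$ satisfying
$$\nabla_sT_1=i[T_2,T_3]$$
and its cyclic permutations. Duals and tensor products of solutions are solutions. Limits at endpoints are always taken in a $\nabla_s$-parallel frame.

A *residue* is a Hermitian triple with $[J_1,J_2]=iJ_3$ and cyclic permutations. We write $\sigma\cdot T=\sum\sigma_b\otimes T_b$. For $M\in\operatorname{End}(S\otimes V)$ we put $\operatorname{Im}M=M-\frac12\,1\otimes\operatorname{tr}_SM$.

**Definition 3.** A *bow solution* with $\lambda$-points $\Lambda$ is a Nahm solution on each component of $(0,1)\setminus\Lambda$, subject to the following conditions. Here $m_\lambda=\operatorname{rk}V(\lambda+)-\operatorname{rk}V(\lambda-)$.

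* **(B1)** At $s_0\in\{0,1\}$ we have $T=J/(s-s_0)+O(|s-s_0|)$, where $J$ is a sum, possibly empty, of spin-½ representations.
* **(B2)** If $m_\lambda\ne0$, the fiber $V_\lambda$ on the smaller side is isometrically embedded in the fiber on the larger side. On the smaller side $T$ has a limit. On the larger side $T=J/(s-\lambda)+b(s)$, with $b$ continuous up to $\lambda$. The residue $J$ vanishes on $V_\lambda$ and is irreducible on $V_\lambda^\perp$. The compression of $b(\lambda)$ to $V_\lambda$ equals the limit from the smaller side.
* **(B3)** If $m_\lambda=0$, both fibers are identified with one space $V_\lambda$, and a vector $Q_\lambda\in S\otimes V_\lambda$ is given. The one-sided limits of $T$ exist, and
$$\sigma\cdot\big(T(\lambda+)-T(\lambda-)\big)=\operatorname{Im}Q_\lambda Q_\lambda^*.$$

Vectors in $V_\lambda$ are called *continuing*, and those in $V_\lambda^\perp$ *terminating*. Two solutions are *equivalent* if a unitary isomorphism matches all the data, up to the phases of the $Q_\lambda$.

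A *free summand* is a parallel $T$-invariant subbundle $V^0$ such that $V^0(\lambda+)=V^0(\lambda-)\subset V_\lambda$ and $Q_\lambda\perp S\otimes V^0$ wherever $Q_\lambda$ is defined. It is itself a bow solution with no $\lambda$-points. A bow solution is *regular* if it has no nonzero free summand.

### 2.2 The Tautological Bundle

The bow solutions of rank two with $\Lambda=\emptyset$ are the Nahm data of centered 2-monopoles. We call them small and denote them by $t$. Their moduli space is $X$. It is a hyperkähler quotient by the $SU(2)$ gauge transformations that equal $1$ at $s=0$ and $\pm1$ at $s=1$. Its metric $\frac12\int\sum_\mu\operatorname{tr}\dot t_\mu^2\,ds$ is the Atiyah–Hitchin metric [Nak].

Explicitly, for $g\in SU(2)$ write $g\sigma_cg^{-1}=\sum_bO_{bc}\sigma_b$. Then
$$t_b=\tfrac12\sum_cO_{bc}f_c\;g\sigma_cg^{-1},\qquad (f_1,f_2,f_3)=\frac{2r}{\operatorname{sn}(2rs)}\big(\operatorname{cn}(2rs),\operatorname{dn}(2rs),1\big).$$
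Here $r=K(k)\ge\pi/2$ is the quarter period, a proper Lipschitz function on $X$.

The vector $\vec x=rOe_3$ is defined up to sign. Choosing the sign gives a double cover $p:\hat X\to\{r>r_0\}$, and $\vec x$ makes $\hat X$ a circle bundle. Write $g^{-1}dg=\frac i2\sum\omega_b\sigma_b$ and put $\eta=-\omega_3$. This form has period $\pi$ on the fibers. By [AH, GM] the metric is
$$U\,d\vec x^{\,2}+\eta^2/U+O(e^{-cr}),\qquad U=1-1/r. \tag{2.1}$$

Let $H\subset\mathbb C^2$ be the line on which $\sigma\cdot\vec x=-r$. For $a\in\mathbb R$ and $n\in\mathbb Z$, let $\mathcal L(a,n)\to\hat X$ be $H^n$ with the connection
$$\nabla^{H^n}+i\Big(a+\frac n{2r}\Big)\frac\eta U .$$
Its holonomy around the fibers tends to $e^{\pm i\pi a}$.

We trivialize the positive spinors of $X$ by parallel sections and identify them with $S$. Let $D=\sum\gamma_\mu\nabla_\mu:\Gamma(S)\to\Gamma(S^-)$ be the Dirac operator, where locally $\gamma_0=1$ and $\gamma_b=i\sigma_b$. For $\zeta\in S$, define operators $\nabla^\zeta_\alpha$ and $N^\zeta_a$, with $\alpha,a\in\{1,2\}$, as the components of
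$$u\mapsto D(\zeta\otimes u)\qquad\text{and}\qquad f\mapsto(\nabla_s+\sigma\cdot T)(\zeta\otimes f).$$
The first pair forms the $\bar\partial$-operator of the complex structure determined by $\zeta$. The Levi-Civita connection acts on the index $\alpha$.

Anti-self-duality means that $[\nabla_1^\zeta,\nabla_2^\zeta]=0$ for all $\zeta$. Nahm's equations mean that $[N_1^\zeta,N_2^\zeta]=0$ for all $\zeta$. With $\zeta^\perp=(-\bar\zeta_2,\bar\zeta_1)$, the formal adjoints are
$$(N_1^\zeta)^*=-N_2^{\zeta^\perp},\qquad (N_2^\zeta)^*=N_1^{\zeta^\perp}, \tag{2.2}$$
and likewise for $\nabla^\zeta_\alpha$.

The quotient construction provides a rank two bundle $R\to X\times[0,1]$, with a connection and the endomorphisms $t_b$. Let $\tau$ denote the mixed curvature, that is, the commutators $[\nabla_v,\nabla_s]$ and $[\nabla_v,t_b]$ for $v\in TX$. Put $\delta=\min(s,1-s)$.

**Proposition 4.**

(a) *For each $\zeta$, the four operators $\nabla^\zeta_\alpha$, $N^\zeta_a$ on $R$ commute.*

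(b) *The bundles $R_0$ and $R_1$ are flat, and the residues of $t$ are parallel. Moreover $|\tau|\le C\min(1,r\delta)$, $\sum t_b^2\ge r^2$, and $t$ differs from its pole at the nearer end by $O(r^2\delta)$.*

(c) *For $s$ in a compact subset of $(0,1)$, up to errors $O(e^{-cr})$,*
$$p^*R_s=\mathcal L(s,-1)\oplus\mathcal L(-s,1),\qquad t=\operatorname{diag}(\vec x,-\vec x).$$

*Proof.* The curvature of $R$ along $X$ has type $(1,1)$ for every complex structure, as on any hyperkähler quotient [GN]. The mixed curvature $\tau(v)$ is the horizontal representative $(\dot t_0,\dots,\dot t_3)$ of $v$. By definition, the complex structures act on this representative by quaternion multiplication. Together with Nahm's equations, this proves (a). The gauge group acts by $\pm1$ on the end fibers, which gives the first assertion of (b).

About $s=\frac12$, the function $f_1$ is odd and $f_2,f_3$ are even. Also $f_3\ge2r$. For $s\le\frac12$ we have the differentiable expansions
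$$f_3=2r\coth(2rs)+O(se^{-cr}),\qquad f_1,f_2=\frac{2r}{\sinh(2rs)}+O(se^{-cr}).$$
The variation $\dot f_b=\partial_rf_b$, with $\dot t_0=0$, is horizontal because $\sum[t_b,\dot t_b]=0$. The other tangent directions are its quaternion multiples. Thus $\tau$ is expressed through the $\dot f_b$, and the estimates in (b) follow.

In the frame $g$, the connection on $R_s$ is $\frac i2\sum h_b(r,s)\,\omega_b\sigma_b$. Here $h_b(r,0)=1$, and $\partial_sh_b$ is $\dot f_b$ times a function of $r$. Since the residues at $s=1$ are parallel, $h_3(r,1)=-1$. Away from the ends we therefore have
$$h_3=1-2\,\frac{\int_0^s\dot f_3}{\int_0^1\dot f_3}=\frac{1-2s}{U}+O(e^{-cr}).$$
There the off-diagonal parts of $t$ and of $\tau$ are exponentially small. Since $\nabla t_b$ is a component of $\tau$, so are $h_1$ and $h_2$. Finally, the line $\sigma_3=1$ is $H^{-1}$, whose own connection form is $\frac i2\omega_3$, and
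$$\frac i2\,\frac{1-2s}U\,\omega_3=\frac i2\,\omega_3+i\Big(s-\frac1{2r}\Big)\frac\eta U.\qquad\square$$

By (a) and (c), all the bundles $\mathcal L(a,n)$ are anti-self-dual for the model metric in (2.1).

**Definition 5.** An *instanton of type* $(\Lambda,m)$ is a Hermitian bundle $E\to X$ with a smooth anti-self-dual connection $A$, together with the following condition. Under some unitary isomorphism over the end,
$$E\cong p_*\bigoplus_{\lambda\in\Lambda}\mathcal L(\lambda,m_\lambda-1),\qquad A=A_{\rm model}+a,\quad a=O(r^{-2}).$$

Such a connection has finite action. Indeed, anti-self-duality gives $d^+a=O(r^{-4})$, with $d$ the model covariant derivative. Integration by parts against a cutoff then gives $da\in L^2$.

## 3. Reciprocity

The base in this section is either $X$ or an interval. We write $\partial_i^\zeta$ for $\nabla_i^\zeta$ or $N^\zeta_i$ accordingly.

Suppose that $\partial_1^\zeta,\partial_2^\zeta$ act on sections of Hilbert bundles $\mathcal H^1$ and $\mathcal H$, commute with each other, and satisfy (2.2) on $\mathcal H$. Let $d^\zeta:\mathcal H^1\to\mathcal H$ be linear in $\zeta$ and commute with $\partial^\zeta_i$. Assume that
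$$\langle d^\zeta f,d^{\zeta'}f'\rangle=\langle\zeta,\zeta'\rangle\,q(f,f'), \tag{3.1}$$
where $q$ is an inner product defining the topology of $\mathcal H^1$.

Let $K$ be the orthogonal complement of all the images, assumed to have finite rank. Equip it with the compressions of the $\partial_i^\zeta$. Let $k$ be the tautological section of $\mathcal H\otimes K^*$.

**Lemma 6.** *The compressed operators commute, so $K$ is anti-self-dual or a Nahm solution. There are unique sections $k_1,k_2$ of $\mathcal H^1\otimes K^*$ such that*
$$\partial_i^\zeta k=d^\zeta k_i,\qquad \partial_1^\zeta k_2=\partial_2^\zeta k_1\qquad\text{for all }\zeta.$$

*Proof.* By construction $\partial_i^\zeta k\perp K$. The adjoint of $\partial_i^\zeta$ commutes with $d^{\zeta^\perp}$, and $k\perp\operatorname{im}d^{\zeta^\perp}$. Hence $\partial_i^\zeta k\perp\operatorname{im}d^{\zeta^\perp}$.

By (3.1), $K^\perp$ is the orthogonal sum of $\operatorname{im}d^\zeta$ and $\operatorname{im}d^{\zeta^\perp}$. So $\partial_i^\zeta k=d^\zeta k_i^\zeta$ for a unique $k_i^\zeta$. The element $\zeta\otimes k_i^\zeta$ is linear in $\zeta$, which forces $k_i^\zeta$ to be independent of $\zeta$. Now
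$$[\partial_1^\zeta,\partial_2^\zeta]k=d^\zeta(\partial_1^\zeta k_2-\partial_2^\zeta k_1).$$
The left side takes values in $K$ and the right side in $K^\perp$. Both therefore vanish. $\square$

Each transform will produce a section $\psi$ of $S^-\otimes E^*\otimes R\otimes V$ and a section $\xi$ of $S\otimes E^*\otimes R\otimes V$. Put $\mathbf T=T+t$ and $\mathcal N=\nabla_s+\sigma\cdot\mathbf T$. By (2.2), the conclusion of the lemma reads in both cases
$$D^*\psi=0,\qquad \mathcal N^*\xi=0,\qquad \nabla^\zeta_\alpha\xi=\mathcal N(\zeta\otimes\psi_\alpha). \tag{3.2}$$
Applying $D^*$ to the last equation gives
$$\nabla^*\nabla\xi=\tau\cdot\psi, \tag{3.3}$$
where the dot is a fixed bilinear contraction. With $\Delta=\operatorname{div}\operatorname{grad}$ on $X$, we also have
$$\Delta|\xi|^2=\partial_s^2|\psi|^2. \tag{3.4}$$
To see this, put $\phi_\mu=\frac12\gamma_\mu^*\psi$. Then (3.2) says that $\nabla_\mu\xi=\mathcal N\phi_\mu$ and $\sum\nabla_\mu\phi_\mu=0$. The one-form $\vartheta_\mu=\operatorname{Re}\langle\xi,\phi_\mu\rangle$ satisfies $d|\xi|^2=2\partial_s\vartheta$. It also satisfies
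$$\operatorname{div}\vartheta=\sum_\mu\operatorname{Re}\langle\mathcal N\phi_\mu,\phi_\mu\rangle=\tfrac12\partial_s|\psi|^2,$$
because the Pauli matrices are traceless. These two identities give (3.4).

## 4. The Up Transform

### 4.1 The Bow Dirac Operator

Fix a bow solution and a point $x\in X$. Let $\mathcal H^1_x$ consist of the sections $f$ of $R_x\otimes V$ such that $\nabla_sf$ and $\mathbf T_bf$ lie in $L^2$, and $f(\lambda+)=f(\lambda-)\in R\otimes V_\lambda$. Define
$$\mathcal H_x=L^2(S\otimes R_x\otimes V)\oplus\bigoplus_{m_\lambda=0}R_{x,\lambda},\qquad \mathcal D_xf=\big(\mathcal Nf,\;(Q_\lambda^*f(\lambda))_\lambda\big)$$
for $f\in S\otimes\mathcal H^1_x$.

At an end of the interval, the residue of $\mathbf T$ is a sum of spins $0$ and $1$. The spin-1 part of $f$ must vanish there, while the spin-0 part is free. Trivialize $R$ locally in $x$ so that its residues are constant. Then $\mathcal H_x^1$ is independent of $x$, and the connection along $X$ preserves it.

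**Lemma 7.** *The operators $d^\zeta f=\mathcal D_x(\zeta\otimes f)$ satisfy (3.1) with*
$$q(f,f)=\|\nabla_sf\|^2+\sum_b\|\mathbf T_bf\|^2+\tfrac12\sum_{\lambda,A}|Q_{\lambda,A}^*f(\lambda)|^2,$$
*where $Q_{\lambda,A}\in V_\lambda$ are the two components of $Q_\lambda$. If the solution is regular, $q$ is positive definite for every $x$. For any solution and large $r$,*
$$q(f,f)\ge cr^2\|f\|^2. \tag{4.1}$$

*Proof.* For $S$-valued $f$, Nahm's equations give
$$|\mathcal Nf|^2=|\nabla_sf|^2+\sum_b|\mathbf T_bf|^2+\partial_s\langle f,\sigma\cdot\mathbf Tf\rangle .$$
A component of $f$ that vanishes at a singular point is $o(\mathrm{dist}^{1/2})$, so the poles give no boundary terms. At $s=0,1$ the nonpolar part of $\mathbf T$ vanishes. At a point of type (B2) the two boundary terms cancel. At a point of type (B3) they combine with $|Q_\lambda^*f|^2$ to give the last term of $q$.

If $q(f,f)=0$, then $f:R_x^*\to V$ is a parallel intertwiner. Its image is a free summand.

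At distance more than $C/r$ from $\Lambda\cup\{0,1\}$, we have $\sum|T_bf|^2\le r^2|f|^2/4$. There $\sum|\mathbf T_bf|^2\ge r^2|f|^2/4$, by Proposition 4(b). The remaining intervals have length $O(1/r)$ and are controlled by the Poincaré inequality. This proves (4.1). $\square$

### 4.2 The Index

The kernel of $\mathcal D_x^*$ consists of the pairs $(\xi,w)$ with $\xi\in L^2$ and $\mathcal N^*\xi=0$ that satisfy three conditions:

* the spin-0 part of $\xi$ vanishes at $s=0,1$;
* the continuing part of $\xi$ is continuous at points of type (B2);
* $\xi(\lambda+)-\xi(\lambda-)=Q_\lambda w_\lambda$ at points of type (B3).

**Lemma 8.** *For every bow solution, $\dim\ker\mathcal D_x^*-\dim\ker\mathcal D_x=2|\Lambda|$.*

*Proof.* The operator is Fredholm, and bounded changes of its coefficients do not alter the index. We may therefore assume that the poles are exact near each singular point. The index is then the number of unknowns minus the number of conditions, as in [CLS2, §4.2].

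On a spin-$j$ block, $\sigma\cdot J$ has the eigenvalue $j$ with multiplicity $2j+2$, and the eigenvalue $-j-1$ with multiplicity $2j$. The second gives solutions that are not in $L^2$. An interval of rank $\rho$ supplies $4\rho$ unknowns, and we assign $2\rho$ to each of its endpoints.

At $s=0$ or $s=1$, with $\rho=2n$, the spin-0 and spin-1 parts impose $2n$ conditions each. The balance is zero. At a point of type (B2), with ranks $\rho_\pm$, the number of conditions is
$$2(|m_\lambda|-1)+4\min\rho_\pm=2(\rho_++\rho_-)-2.$$
At a point of type (B3) there are $4\rho$ conditions and two additional unknowns $w_\lambda$. So each $\lambda$-point contributes $2$. $\square$

For a regular solution, define its *Up transform* to be $E=\ker\mathcal D^*$ with the projected connection. By Proposition 4(a) and Lemma 6, it is anti-self-dual. The tautological section $(\xi,w)$ has a partner $\psi$ in $\mathcal H^1$ satisfying (3.2) and
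$$\nabla^\zeta_\alpha w_\lambda=Q_\lambda^*\big(\zeta\otimes\psi_\alpha(\lambda)\big). \tag{4.2}$$

### 4.3 Asymptotic Form of the Connection

The next proposition completes the proof of Theorem 1.

**Proposition 9.** *The connection on $E$ has type $(\Lambda,m)$. For $s$ in a compact subset of $(0,1)\setminus\Lambda$, the sections $\psi$, $\xi$ and $\nabla\xi$ decay exponentially in $r$.*

*Proof.* We work on $\hat X$ and put $\varepsilon=s-\lambda$, $m=m_\lambda$, $\hat x=\vec x/r$. Let $l$ lie in the first summand of $R$ in Proposition 4(c).

Suppose that $m\neq0$. Choose $e\in S\otimes V_\lambda^\perp$ on which $\sigma\cdot\hat x=-\operatorname{sgn}m$ and $J\cdot\hat x=-\operatorname{sgn}(m)\frac{|m|-1}2$. These vectors form the bundle $H^m$. On the terminating side set
$$\xi^0=|\varepsilon|^{(|m|-1)/2}e^{-r|\varepsilon|}\,e\otimes l .$$

Suppose that $m=0$, and let $\Pi_\pm$ be the spectral projections of $\sigma\cdot\hat x$. Set $w_\lambda=l$, and
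$$\xi^0=\pm e^{-r|\varepsilon|}\,\Pi_\mp Q_\lambda\otimes l\qquad\text{for }\pm\varepsilon>0.$$

In both cases, cut off at a fixed small value of $|\varepsilon|$ and normalize. We obtain a unit section $k^0$ of $\operatorname{Hom}(\mathcal L(\lambda,m-1),\mathcal H)$ with
$$\|\mathcal D^*k^0\|_{L^2}=O(1),\qquad\|\nabla k^0\|=O(r^{-1}),\qquad\langle k^0,\nabla k^0\rangle=O(r^{-2}).$$
The first estimate holds because $\xi^0$ solves the equation with $\mathbf T$ replaced by $J/\varepsilon+\vec x$, and satisfies the boundary conditions. For $m\ne0$, the third holds because the mean of $s$ with respect to $|\xi^0|^2ds$ is $\lambda+m/2r$, up to an exponentially small error. For $m=0$, it holds because the $L^2$ part of $k^0$ has squared norm $O(1/r)$.

The different values of $\lambda$ and the two sheets give $2|\Lambda|$ orthonormal sections $k_i^0$. Their mixed connection coefficients are exponentially small. Their projections to $E$ are
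$$k_i=k_i^0-\mathcal Dg_i,\qquad g_i=(\mathcal D^*\mathcal D)^{-1}\mathcal D^*k_i^0.$$
By (4.1), $\|g_i\|=O(r^{-2})$ and $\|\mathcal Dg_i\|=O(r^{-1})$. Since $[\nabla,\mathcal D]$ is bounded and $k_i\perp\operatorname{im}\mathcal D$,
$$\langle k_i,\nabla k_j\rangle=\langle k_i^0,\nabla k_j^0\rangle-\langle\mathcal Dg_i,\nabla k_j^0\rangle-\langle k_i,[\nabla,\mathcal D]g_j\rangle=O(r^{-2}).$$
Thus the Gram matrix of the $k_i$ is $1+O(r^{-2})$, with derivative $O(r^{-2})$. Orthonormalizing gives the required isomorphism.

Finally, put $h=c'r\operatorname{dist}(s,\Lambda)$ with $c'$ small. We have
$$q(e^hf,e^hf)=\operatorname{Re}q(e^{2h}f,f)+\|h'e^hf\|^2 .$$
So the bounds on $(\mathcal D^*\mathcal D)^{-1}$ persist with the weight $e^h$. Apply them first to $g_i$, and then to $\psi=(\mathcal D^*\mathcal D)^{-1}(\tau\cdot\xi)$. This bounds $e^h\xi$ and $e^h\psi$ in $L^2(ds)$. The differential equations in $s$ convert these into pointwise bounds. $\square$

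## 5. The Down Transform

Let $E$ be an instanton of type $(\Lambda,m)$. Let $D_s$ be the Dirac operator of $\mathcal E_s=E^*\otimes R_s$, so that $D_s^*D_s=\nabla^*\nabla$. Let $K_s$ be the $L^2$ kernel of $D_s^*$, and let $P_s$ be the projection onto it. We identify the bundles $\mathcal E_s$ with one another using $\nabla_s$.

By (2.1) and Kato's inequality, compactly supported sections satisfy the Hardy inequality
$$\|u/r\|\le C\|\nabla u\|, \tag{5.1}$$
uniformly in $s$. We say that $u$ has *finite energy* if $\nabla u$ and $u/r$ lie in $L^2$. Cutting off shows that such sections are limits of compactly supported ones. Hence a harmonic section of finite energy vanishes. Also $(1-P_s)\varphi=D_su$ with $u$ of finite energy, and therefore
$$\|(1-P_s)\varphi\|\le C\|rD_s^*\varphi\| . \tag{5.2}$$

For $0<s<1$, up to $O(r^{-2})$, the bundle $\mathcal E_s$ on the end is the push-forward of
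$$\bigoplus_{\mu\in\Lambda}\mathcal L(s-\mu,-m_\mu)\oplus\mathcal L(-s-\mu,2-m_\mu). \tag{5.3}$$

### 5.1 Away from the $\lambda$-points

For $s\in[0,1]\setminus\Lambda$, no eigenvalue of the limiting holonomy of $\mathcal E_s$ equals $1$. At $s=0,1$ this follows from the flatness of $R_s$. The Poincaré inequality on the fibers and the Weitzenböck formula for the model now give
$$\|\nabla u\|\ge c\|u\|,\qquad\|D_s^*\varphi\|\ge c\|\varphi\|$$
for sections supported far out. These bounds are locally uniform in $s$, because $\tau$ is bounded.

It follows that $\nabla^*\nabla$ is invertible and that $P_s$ is a norm-continuous family of finite rank projections. Conjugating by $e^{c'r}$ shows that the elements of $K_s$ decay exponentially, and that the Green's operator preserves exponential decay. Both statements are locally uniform, and the dependence on $s$ is smooth in $(0,1)\setminus\Lambda$.

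Lemma 6 therefore applies, the unbounded operators $t_b$ acting only on exponentially decaying sections. We obtain a Nahm solution on $V=K^*$ and a pair $(\psi,\xi)$ satisfying (3.2). In a parallel frame, $\psi_s$ is an isometry of a fixed space onto $K_s$. On that space the Nahm matrices are $\psi_s^*t_b\psi_s$.

Near $s=0$, equation (3.3) and Proposition 4(b) give $\|\xi_s\|+\|\nabla\xi_s\|=O(s)$. By (3.2), $\|\nabla_s\psi\|=O(s)$, so $\psi_s=\psi_0+O(s^2)$. The space $K_0$ is the tensor product of $\mathbb C^2$ with the kernel for $E^*$, and the residue of $t$ acts on the first factor. This proves (B1).

Elliptic regularity also shows that, for each $x$, $\xi(x,s)=O(s)$ and that $\nabla_s\psi$ and $\mathbf T_b\psi$ are bounded. The end $s=1$ is treated in the same way.

### 5.2 Estimates at a $\lambda$-point

Fix $\lambda\in\Lambda$, and write $m=m_\lambda$ and $\varepsilon=s-\lambda$. Decompose the model (5.3) into Fourier modes along the circle. Call the invariant mode of $\mathcal L(\varepsilon,-m)$ *slow*. All other modes have a spectral gap far out, uniformly for small $\varepsilon$.

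On slow modes the model operator is $U^{-1/2}D^0$. Here $D^0$ is the Dirac operator on $\mathbb R^3\setminus0$ of the monopole with bundle $H^{-m}$ and Higgs field $\Phi=\varepsilon-m/2r$. It satisfies $(D^0)^*D^0=\nabla^*\nabla+\Phi^2$.

Let $Z_\varepsilon$ be the $L^2$ kernel of $(D^0)^*$. For $\varepsilon\ne0$ it vanishes unless $m\varepsilon>0$. In that case it consists of the sections
$$r^{|m|/2-1}e^{-|\varepsilon|r}\,Y, \tag{5.4}$$
with $Y$ in the lowest angular multiplet, of spin $(|m|-1)/2$ [JS]. Indeed, that multiplet gives a scalar radial equation. Every other multiplet gives a $2\times2$ system with one admissible solution at $0$ and one at $\infty$. On it $D^0$ has index zero and is injective.

We transplant $Z_\varepsilon$ to $X$ by multiplying by $U^{-1/2}$ and by a fixed cutoff. If $m=0$, let $\chi_0$ be the cut-off constant section of $\mathcal L(0,0)$.

**Lemma 10.** *As $\varepsilon\to0$ from either side, the following hold.*

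(i) $\|e^{c|\varepsilon|r}\varphi\|\le C\|\varphi\|$ *for $\varphi\in K_s$.*

(ii) *For $\varphi\in C_c^\infty$, $P_s\varphi\to P_\lambda\varphi$ weakly. Moreover $\|rP_s\varphi\|=O(|\varepsilon|^{\theta-1})$ for some $\theta\in(0,1)$.*

(iii) *Unit vectors of $Z_\varepsilon$ lie at distance $o(1)$ from $K_s$. Unit vectors of $K_s$ that tend weakly to zero lie at distance $o(1)$ from $Z_\varepsilon$.*

*Proof.* For sections supported in $r>C/|\varepsilon|$, the holonomy dominates the curvature, and $\|D_s^*\varphi\|\ge c|\varepsilon|\|\varphi\|$. Apply this to an element of $K_s$ multiplied by a cutoff at that scale and by a truncated exponential. This gives (i).

For (ii), write $P_s\varphi=\varphi-D_su_s$. The sections $u_s$ have bounded energy. Any weak limit of $P_s\varphi$ thus lies in $K_\lambda$ and has the form $\varphi-D_\lambda u$ with $u$ of finite energy. It therefore equals $P_\lambda\varphi$.

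Next put $\varpi=\min(r,N)^{2\theta}$. Then
$$\|\nabla(\varpi u_s)\|^2=\operatorname{Re}\langle\varpi^2u_s,D_s^*\varphi\rangle+\|u_s\,d\varpi\|^2 .$$
For small $\theta$, (5.1) absorbs the last term. Letting $N\to\infty$ gives $\|r^{2\theta}P_s\varphi\|\le C$. Combine this with (i) by the Cauchy–Schwarz inequality.

For (iii), let $\varphi$ denote a family of either kind. It tends to zero locally, so $\|\varphi/r\|\to0$. The true and model operators differ by a term $O(r^{-2})$ of order zero and an exponentially small term of order one. For the first kind this gives $\|rD_s^*\varphi\|\to0$, and (5.2) applies.

For the second kind, cut $\varphi$ off to the end. Its image under the model operator, multiplied by $r$, tends to zero in $L^2$. The gap shows that all modes except the slow one tend to zero. The analogue of (5.2) for $D^0$ on $\mathbb R^3$ places the slow mode within $o(1)$ of $Z_\varepsilon$. $\square$

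**Lemma 11.** *The harmonic sections $u$ of $\mathcal E_\lambda$ with $r^{-2}u\in L^2$ vanish if $m\ne0$. If $m=0$, they are the multiples of one section $\chi$, for which $\chi-\chi_0$ has finite energy.*

*Proof.* For $m=0$ we have $\nabla\chi_0=O(r^{-2})\in L^2$. So $\chi$ exists, by minimizing $\|\nabla\chi\|$.

Now let $u$ be as in the statement. Caccioppoli's inequality gives $r^{-1}\nabla u\in L^2$. The model Laplacian of $u$ on the end is therefore a bounded functional on sections of finite energy. After subtracting a section of finite energy, $u$ becomes harmonic for the model.

Its modes with a gap then decay exponentially. Its slow mode is a sum of terms $r^l$ and $r^{-l-1}$ times angular harmonics, with $l\in|m|/2+\mathbb Z_{\ge0}$. The condition $r^{-2}u\in L^2$ allows $r^l$ only when $l=m=0$. So $u$, minus a multiple of $\chi$ if $m=0$, has finite energy and vanishes. $\square$

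### 5.3 The Poles

We use the following fact from [Kr, §2]. A Nahm solution that is $O(1/|\varepsilon|)$ near an endpoint has the form $J/\varepsilon+b(\varepsilon)$, with $J$ a residue and $b$ continuous up to $\varepsilon=0$. Indeed, $\varepsilon T$ is a bounded trajectory of a Morse–Bott gradient flow in the variable $\log|\varepsilon|$. Its decaying modes are $|\varepsilon|^{j+1}$ with $j\in\frac12\mathbb Z_{\ge0}$.

By Lemma 10(i), this applies to $T$ on both sides of $\lambda$. The same estimate, with (3.3) and (5.1), gives
$$\|\xi_s/r\|\le C\|r\psi_s\|\le C/|\varepsilon| . \tag{5.5}$$
Thus, for fixed $x$, the solution $\xi$ of
$$\nabla_s\xi=\sigma\cdot(J/\varepsilon+b+t)\,\xi$$
is $O(1/|\varepsilon|)$. The negative eigenvalues of $\sigma\cdot J$ are at most $-\frac32$, so the singular solutions are absent.

Integrate the negative eigencomponents from $\varepsilon=0$, and the others from $\varepsilon=\pm c/\rho$. For $r(x)\le2\rho$, $\rho$ large and $c$ small, we obtain
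$$\sup_{0<\pm\varepsilon\le c/\rho}|\xi(x,\lambda+\varepsilon)|\le2\,|\xi(x,\lambda\pm c/\rho)| . \tag{5.6}$$
The same integral equations show that the limits $\xi_\pm$ at $\lambda\pm$ exist. By (3.3), the convergence is locally smooth on $X$.

By (3.2), $\nabla_s\psi$ and $\mathbf T_b\psi$ are now locally bounded. Hence $\psi_s$ is locally Lipschitz in $s$, and it has limits $\psi_\pm$ annihilated by $J$. Lemma 10(ii) gives $\psi_\pm\psi_\pm^*=P_\lambda$.

Thus $V_\lambda:=K_\lambda^*$ embeds isometrically in the fibers on both sides. Under these embeddings $\psi_+=\psi_-$ is the tautological section $\psi_\lambda$ of $K_\lambda$. The residues vanish on $V_\lambda$.

The terminating vectors are those on which $\psi_s$ tends weakly to zero. By Lemma 10(iii), they form a space of dimension $\dim Z_\varepsilon$. This dimension is $|m|$ on the side where $m\varepsilon>0$, and zero otherwise.

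By parts (i) and (iii) of that lemma, the residue on this space is conjugate, up to duality, to the compression of $\varepsilon\vec x$ to the sections (5.4). That compression is a rotation-covariant triple on an irreducible representation. It is thus a multiple of the spin matrices. For $|m|\ge2$ the multiple is nonzero, since the mean of $\hat x_3$ in a highest weight state has absolute value $(|m|-1)/(|m|+1)$. The residue is therefore irreducible.

### 5.4 The Matching Conditions

Denote continuing components by a superscript $c$, and jumps at $\lambda$ by square brackets.

**Lemma 12.** *We have $r^{-2}\xi^c_\pm\in L^2(X)$.*

*Proof.* Every element of $K_\lambda$ has the form $P_\lambda\varphi$ with $\varphi\in C_c^\infty$. Local Lipschitz continuity gives $\psi_s^*\varphi=\psi_\pm^*\varphi+O(|\varepsilon|)$. By Lemma 10(i) and (ii), $\|r\psi_s^c\|=O(|\varepsilon|^{\theta-1})$. As in (5.5), $\|\xi_s^c/r\|=O(|\varepsilon|^{\theta-1})$.

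Consider the shell $\rho\le r\le2\rho$, and take $\varepsilon=\pm c/\rho$. On the shell, $\xi_s^c$ has $L^2$ norm $O(\rho^{2-\theta})$, and $\xi_s$ has norm $O(\rho^2)$. The continuing part satisfies
$$\nabla_s\xi^c=\sigma\cdot t\,\xi^c+O(|\xi|).$$
With (5.6) this gives $|\xi_\pm^c|\le C|\xi_s^c|+C\rho^{-1}|\xi_s|$. So $\xi_\pm^c$ has norm $O(\rho^{2-\theta})$ on the shell. Now sum over dyadic $\rho$. $\square$

Both sections $\xi^c_\pm$ solve $\nabla^*\nabla\xi^c_\pm=\tau\cdot\psi_\lambda$. Their difference is harmonic, and Lemma 11 applies to it. Taking jumps in (3.2), we get
$$\zeta\otimes[\nabla_s\psi^c_\alpha]+\sigma\cdot[T^{cc}]\,(\zeta\otimes\psi_{\lambda,\alpha})=\nabla^\zeta_\alpha[\xi^c]. \tag{5.7}$$

If $m\ne0$, then $[\xi^c]=0$. The values of $\psi_\lambda$ span $V_\lambda$, so the traceless part of (5.7) gives $[T^{cc}]=0$. This proves (B2).

Suppose now that $m=0$. Then $[\xi]=Q\otimes\chi$ for some $Q\in S\otimes V_\lambda$. The spinors $D(\zeta\otimes\chi)$ lie in $K_\lambda$. Hence
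$$\nabla^\zeta_\alpha\chi=Q'(\zeta\otimes\psi_{\lambda,\alpha})$$
for a linear form $Q'$ on $S\otimes V_\lambda$. Equation (5.7) becomes
$$\sigma\cdot[T]=\operatorname{Im}QQ',\qquad[\nabla_s\psi]=\tfrac12\operatorname{tr}_S(QQ')\,\psi_\lambda. \tag{5.8}$$

**Lemma 13.** *If $Q\ne0$, then $Q'=\kappa Q^*$ with $\kappa>0$.*

*Proof.* Since $[T]$ is Hermitian, $i(QQ'-(QQ')^*)$ has the form $1_S\otimes B$. Its eigenvalues therefore have even multiplicity. But it has at most one positive and at most one negative eigenvalue. So it vanishes, and $Q'=\kappa Q^*$ with $\kappa$ real.

Let $\beta(s)\ge0$ be a cutoff supported near $\lambda$ and equal to $1$ near $\lambda$. Put $u=\int\beta|\xi|^2ds$. By (3.4) and (5.8),
$$\Delta u=\int\beta''|\psi|^2ds-\kappa\sum_A|Q_A^*\psi_\lambda|^2 .$$
The integral $\int_X|\psi|^2=\operatorname{rk}V$ is constant near $\lambda$. Hence $\int_X\Delta u=-\kappa|Q|^2$. Let $\bar u(r)$ be the mean of $u$ over the $SO(3)$-orbit at radius $r$. The divergence theorem gives
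$$r^2\bar u'(r)\longrightarrow-c_0\,\kappa|Q|^2,\qquad c_0>0. \tag{5.9}$$

For large $r$ we have $\nabla_s\xi=(rM+O(1))\xi$, where $M=\sigma\cdot t(\lambda)/r$ satisfies $M^2=1+o(1)$. Integrating $\partial_s\langle\xi,M\xi\rangle$ against $\beta$ gives the upper bound below. The inequality $|\nabla_s\xi|\le Cr|\xi|$ gives the lower bound:
$$c\,|Q|^2|\chi|^2\le ru\le C\big(|\xi_+|^2+|\xi_-|^2\big)+h,\qquad h\in L^1(X).$$

By (5.9), $\bar u$ has a limit. The upper bound and Lemma 12 show that this limit is zero. Therefore $r\bar u\to c_0\kappa|Q|^2$. Since $(\chi-\chi_0)/r\in L^2$, the mean of $|\chi|^2$ stays away from zero along a sequence of radii. The lower bound now gives $\kappa>0$. $\square$

If $Q\ne0$, set $Q_\lambda=\sqrt\kappa\,Q$ and $w_\lambda=\chi/\sqrt\kappa$. If $Q=0$, set $Q_\lambda=0$. In that case take $w_\lambda=\chi$ when $\chi$ is parallel, and $w_\lambda=0$ otherwise. In every case (B3) and (4.2) hold, and $[\xi]=Q_\lambda w_\lambda$.

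We have thus constructed a bow solution with rank jumps $m_\lambda$, the *Down transform* of $E$. For each $x$, the section $\psi(x,\cdot)$ belongs to $\mathcal H^1_x$. The pair $v=(\xi,w)$ maps $E_x$ into $\ker\mathcal D_x^*$, and
$$\nabla^\zeta_\alpha v=\mathcal D(\zeta\otimes\psi_\alpha). \tag{5.10}$$

## 6. Completeness

Theorem 2 follows from the two propositions of this section.

### 6.1 Surjectivity

**Proposition 14.** *The Down transform of $E$ is regular, and its Up transform is gauge equivalent to $E$.*

*Proof.* Let $V^0$ be a free summand. For large $r$ its operator $\mathcal D_x$ is invertible, by (4.1) and Lemma 8. So the $V^0$-component of $\xi$ vanishes for large $r$. By (5.10), so does that of $\psi$. Unique continuation shows that the latter vanishes everywhere. The values of $\psi$ span $V$, and hence $V^0=0$.

By (5.10), $v$ is a parallel map from $E$ to the Up transform. Both bundles have rank $2|\Lambda|$. It suffices to prove that $v$ is injective, for then the unitary part of $v$ is a gauge equivalence.

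Let $\Pi$ be the parallel projection onto $\ker v$, acting also on $E^*$. By (5.10) it annihilates $\psi$, and so it annihilates every $K_s$. Let $e_\lambda$ be a unit vector in the model line of $E$ indexed by $\lambda$. The function $|\Pi e_\lambda|^2$ on $\hat X$ has gradient $O(r^{-2})$, so it has a limit $c_\lambda$ at infinity. Then $\operatorname{tr}\Pi=2\sum c_\lambda$.

If $m_\lambda\ne0$, Lemma 10(iii) provides elements of $K_s$ that concentrate on this line far out. Hence $c_\lambda=0$.

If $m_\lambda=0$, Lemma 11 shows that $\Pi\chi$ is either $\chi$ or $0$. In the first case $D(\zeta\otimes\chi)\in K_\lambda$ is both fixed and annihilated by $\Pi$. Then $\chi$ is parallel, and $w_\lambda$ is a nonzero multiple of $\chi$. This is impossible, because $\Pi$ annihilates $w_\lambda$. So $\Pi\chi=0$, and again $c_\lambda=0$. Thus $\Pi=0$. $\square$

### 6.2 Injectivity

**Proposition 15.** *A regular bow solution is equivalent to the Down transform of its Up transform.*

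*Proof.* Let $(V,T,Q)$ be the solution, with Up transform $E$ and sections $\psi,\xi,w$ as in Section 4. Let tildes denote the objects that Section 5 associates with $E$. The two solutions have the same rank jumps.

By Proposition 9, $\psi_s$ is an $L^2$ harmonic spinor for $s\notin\Lambda$. So $\psi=G\tilde\psi$ for a bundle map $G:\tilde V\to V$. Project the last equation of (3.2) onto $K_s$. This shows that $G$ is parallel and intertwines $\tilde T$ with $T$. The same equation then shows that $\xi-G\tilde\xi$ is parallel on $X$. It decays, so $\xi=G\tilde\xi$.

Both $\psi$ and $\tilde\psi$ lie in $\mathcal H^1$, and the values of $\tilde\psi_\lambda$ span $\tilde V_\lambda$. The two limits of $G$ at $\lambda$ therefore agree on $\tilde V_\lambda$ and map it into $V_\lambda$.

Suppose that $m_\lambda\ne0$. We claim that $G$ maps terminating vectors to terminating vectors. For $|m_\lambda|\ge2$ this is Schur's lemma. For $|m_\lambda|=1$, the continuity of $\xi^c$ and $\tilde\xi^c$ proves it, provided that the terminating part of $\tilde\xi$ at $\lambda$ is nonzero for some $x$.

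To check this, recall that $\tilde v$ maps onto the kernel, by Proposition 14. By the proof of Proposition 9, the kernel contains an element within $O(1/r)$ of $k^0$ in $L^2$. The differential equation bounds the difference at $\lambda$ by $O(r^{-1/2})$. The value of $k^0$ there is terminating and has size $r^{1/2}$. This proves the claim.

The terminating block of $G$ is nonzero. Otherwise $\xi=G\tilde\xi$ would be orthogonal to the section $k^0$ of the original solution, contrary to the proof of Proposition 9. By irreducibility, this block is invertible.

Suppose that $m_\lambda=0$. The section $w_\lambda$ is bounded, and it is harmonic by (4.2). Both $w_\lambda$ and $\tilde w_\lambda$ are nonzero, by the asymptotic description of the kernel. Lemma 11 gives $w_\lambda=z\tilde w_\lambda$ with $z\in\mathbb C^*$. Comparing the jumps of $\xi$ and $\tilde\xi$, and comparing the two equations (4.2), we find
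$$G\tilde Q_\lambda=zQ_\lambda,\qquad Q_\lambda^*G=z\tilde Q_\lambda^* .$$

It follows that $\ker G$ and $\ker G^*$ are free summands. Both solutions are regular, so $G$ is invertible. The operator $G^*G$ commutes with $\nabla_s$ and $\tilde T$, respects the identifications at the $\lambda$-points, and multiplies $\tilde Q_\lambda$ by $|z|^2$. Hence $G(G^*G)^{-1/2}$ is an equivalence of bow solutions. $\square$

## 7. Conclusion

Instantons of type $(\Lambda,m)$ on the Atiyah–Hitchin manifold are classified by regular bow solutions. The rank of the solution at $s$ is the number of $L^2$ harmonic spinors of $E^*\otimes R_s$. Several consequences can be read off at once.

1. The ranks at both ends of the interval are even. So no instanton exists unless $\sum_\lambda m_\lambda$ is even.
2. The only instantons without harmonic spinors for any $s$ are the sums $\bigoplus_{\lambda\in\Lambda}R_\lambda$. They correspond to $V=0$.
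3. Take $\Lambda=\{\lambda\}$, with rank $2$ on $(0,\lambda)$ and rank $0$ on $(\lambda,1)$. The solutions are rescaled small solutions. The rank two instantons with these invariants are thus parametrized by the Atiyah–Hitchin manifold itself. This parallels the description of inversion-symmetric 3-monopoles in [HS].
4. Take $\Lambda=\{\lambda_1,\lambda_2\}$, with rank $k$ between the two points and rank $0$ elsewhere. The resulting rank four instantons correspond bijectively to unframed $SU(2)$ monopoles of charge $k$ on $\mathbb R^3$.

We have not compared the $L^2$ metrics on the two sides of the bijection. Nor have we treated repeated holonomy eigenvalues, the eigenvalues $\pm1$, or the other dihedral ALF spaces.

## References

[ADHM] M. Atiyah, V. Drinfeld, N. Hitchin, Yu. Manin, *Construction of instantons*, Phys. Lett. A 65 (1978).

[AH] M. Atiyah, N. Hitchin, *The Geometry and Dynamics of Magnetic Monopoles*, Princeton University Press, 1988.

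[BBH] C. Bartocci, U. Bruzzo, D. Hernández Ruipérez, *A hyperkähler Fourier transform*, Differential Geom. Appl. 8 (1998).

[Ch] S. Cherkis, *Instantons on gravitons*, Comm. Math. Phys. 306 (2011).

[CLS1] S. Cherkis, A. Larraín-Hubach, M. Stern, *Instantons on multi-Taub-NUT spaces I: Asymptotic form and index theorem*, J. Differential Geom. 119 (2021).

[CLS2] S. Cherkis, A. Larraín-Hubach, M. Stern, *Instantons on multi-Taub-NUT spaces II: Bow construction*, J. Differential Geom. 127 (2024).

[CLS3] S. Cherkis, A. Larraín-Hubach, M. Stern, *Instantons on multi-Taub-NUT spaces III: Down transform, completeness, and isometry*, J. Differential Geom. 132, no. 1.

[CG] E. Corrigan, P. Goddard, *Construction of instanton and monopole solutions and reciprocity*, Ann. Physics 154 (1984).

[GM] G. Gibbons, N. Manton, *Classical and quantum dynamics of BPS monopoles*, Nuclear Phys. B 274 (1986).

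[GN] T. Gocho, H. Nakajima, *Einstein–Hermitian connections on hyper-Kähler quotients*, J. Math. Soc. Japan 44 (1992).

[GW] D. Gaiotto, E. Witten, *Supersymmetric boundary conditions in N = 4 super Yang–Mills theory*, J. Stat. Phys. 135 (2009).

[Hi] N. Hitchin, *On the construction of monopoles*, Comm. Math. Phys. 89 (1983).

[HS] C. Houghton, P. Sutcliffe, *Inversion symmetric 3-monopoles and the Atiyah–Hitchin manifold*, Nonlinearity 9 (1996).

[JS] R. Jante, B. Schroers, *Dirac operators on the Taub-NUT space, monopoles and SU(2) representations*, J. High Energy Phys. 01 (2014), 114.

[KN] P. Kronheimer, H. Nakajima, *Yang–Mills instantons on ALE gravitational instantons*, Math. Ann. 288 (1990).

[Kr] P. Kronheimer, *Instantons and the geometry of the nilpotent variety*, J. Differential Geom. 32 (1990).

[MS] N. Manton, B. Schroers, *Bundles over moduli spaces and the quantisation of BPS monopoles*, Ann. Physics 225 (1993).

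[Nah] W. Nahm, *The construction of all self-dual multimonopoles by the ADHM method*, in Monopoles in Quantum Field Theory, World Scientific, 1982.

[Nak] H. Nakajima, *Monopoles and Nahm's equations*, in Einstein Metrics and Yang–Mills Connections, Dekker, 1993.
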